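\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\sphere}{S^{n-1}}
\newcommand{\CA}{\mathcal{C}_{\alpha}}
\newcommand{\EA}{\mathcal{E}_{\alpha}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[The Minkowski problem for $\alpha$-concave functions]{The Minkowski problem for $\alpha$-concave functions down to the critical exponent}
\author{Claude}
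\date{Autonomous unpublished manuscript}

\begin{abstract}
The pairs of Euclidean and spherical surface area measures of $\alpha$-concave functions on $\Rn$ are characterized for every $\alpha\geq-\frac1{n-1}$. For $\alpha>-\frac1{n-1}$, the conditions are those of the log-concave case and the solution is unique up to translation, even when its total mass is infinite. This range is optimal. At $\alpha=-\frac1{n-1}$, solvability is governed by an inequality of Sobolev type. We also prove the first variation formula for the total mass without any comparison between the two functions involved.
\end{abstract}
\maketitle

\section{Introduction}
Fix a real number $\alpha$. A function $f:\Rn\to[0,+\infty)$ is called \textit{$\alpha$-concave} if
$$f((1-s)x+sy)\geq\big((1-s)f(x)^{\alpha}+sf(y)^{\alpha}\big)^{\frac1\alpha}$$
whenever $s\in[0,1]$ and $f(x)f(y)>0$. For $\alpha=0$ the right hand side is read as a geometric mean, and one obtains the log-concave functions. The basic integral inequalities for these functions are due to Borell \cite{B75} and to Brascamp and Lieb \cite{BL76}, and their support functions and sums were studied in \cite{MR13,Rot13}.

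We work in the class $\CA(\Rn)$ of upper semi-continuous $\alpha$-concave functions $f$ which tend to $0$ at infinity and whose support $K_f$ has nonempty interior. Such a function can be written as $f=(1-\alpha\varphi)^{1/\alpha}$ on $K_f$, or as $e^{-\varphi}$ if $\alpha=0$. Here the \textit{base} $\varphi$ is convex, lower semi-continuous, coercive, and equal to $+\infty$ outside $K_f$. Following Li, Nguyen and Ye \cite{LNY25}, the \textit{Euclidean} and \textit{spherical surface area measures} of $f$ are
$$\mu_\alpha(f,\cdot)=(\nabla\varphi)_\sharp\big(f^{1-\alpha}\,dx|_{K_f}\big),\qquad \nu_\alpha(f,\cdot)=(N_{K_f})_\sharp\big(f\,d\HH^{n-1}|_{\partial K_f}\big),$$
where $N_{K_f}$ is the Gauss map of $K_f$.

These measures appear when the total mass $J(f)=\int f\,dx$ is differentiated. For log-concave functions this was shown by Colesanti and Fragal\`a \cite{CF13} under regularity assumptions, and by Rotem \cite{Rot23} in general. Ulivelli \cite{Uli24} treated general weights on compact domains. For $-\frac1n<\alpha<0$, the variation of $f$ along a function with base $\psi$ was computed in \cite[Theorem 3.11]{LNY25}, assuming among other things that $\varphi\geq0$ and that the Legendre transforms satisfy $\psi^*\leq\beta_1\varphi^*+\beta_2$. Our first result needs no relation between $\varphi$ and $\psi$. Put
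$$\alpha_*=-\frac1{n-1}\qquad(\alpha_*=-\infty\ \text{ if } n=1).$$

\vskip 2mm\noindent{\bf Theorem \ref{variation}.} {\em Let $\alpha>\alpha_*$ and let $f\in\CA(\Rn)$ have base $\varphi$. Let $\psi$ be a proper, lower semi-continuous convex function which is bounded below, and let $f_s$ be the $\alpha$-concave function generated by $(\varphi^*+s\psi^*)^*$. Then
$$\lim_{s\to0^+}\int_{\Rn}\frac{f_s-f}{s}\,dx=\int_{\Rn}\psi^*\,d\mu_\alpha(f,\cdot)+\int_{\sphere}h_{\dom\psi}\,d\nu_\alpha(f,\cdot)\in(-\infty,+\infty].$$}

Note that for $\alpha<0$ every base is bounded below by $\frac1\alpha$. Our main subject is the following question, which was posed for $-\frac1n<\alpha<0$ in \cite[Problem 3.13]{LNY25}.

\vskip 2mm\noindent{\bf Problem \ref{problem}.} {\em For which Borel measures $\mu$ on $\Rn$ and $\nu$ on $\sphere$ is there $f\in\CA(\Rn)$ with $\mu=\mu_\alpha(f,\cdot)$ and $\nu=\nu_\alpha(f,\cdot)$?}
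\vskip 2mm

We call $(\mu,\nu)$ \textit{admissible} if $\mu\neq0$, both measures are finite, $\mu$ has finite first moment, no hyperplane through the origin $o$ carries both measures, and
$$\int_{\Rn}y\,d\mu(y)+\int_{\sphere}\theta\,d\nu(\theta)=o.$$
For $\alpha=0$, Cordero-Erausquin and Klartag \cite{CK15} settled the case $\nu=0$ (see also \cite{San16}), and Falah and Rotem \cite{FR25} proved that the solvable pairs are exactly the admissible ones.

For $\alpha<0$, all results known to us assume $\nu=0$ and $\alpha>-\frac1n$. Up to normalization, $\mu_\alpha(f,\cdot)$ is a $q$-moment measure in the sense of Klartag \cite{Kla18}, with $q=1-n-\frac1\alpha$. He proved existence and uniqueness results for $q>1$, that is, for $\alpha>-\frac1n$. Huynh and Santambrogio \cite{HK21} obtained existence by optimal transport. They pointed out that their convexity arguments only need $q>0$, whereas the bounds behind existence need $q>1$. Finally, \cite[Theorem 4.11]{LNY25} gives, for $-\frac1n<\alpha<0$ and $\nu=0$, a solution which is an $\alpha$-concave measure with a possibly nonzero singular part.

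Our main theorem allows any $\nu$, and covers all $q>0$ as well as all $\alpha\geq 0$. Convergence of pairs is the cosmic convergence of \cite{FR25}, recalled after \eqref{pair}.

\vskip 2mm\noindent{\bf Theorem \ref{main}.} {\em Let $\alpha>\alpha_*$. Problem \ref{problem} has a solution if and only if $(\mu,\nu)$ is admissible. The solution is unique up to translation. If admissible pairs $(\mu_k,\nu_k)$ converge to an admissible pair $(\mu,\nu)$, then suitable translates of their solutions converge in $L^1_{\rm loc}(\Rn)$ to a solution for $(\mu,\nu)$.}
\vskip 2mm

The case $\alpha=0$ is the theorem of Falah and Rotem, and we quote its uniqueness part. When $\frac1\alpha$ is a positive integer, the statement can also be derived from Minkowski's theorem, by passing to bodies of revolution in $\R^{n+1/\alpha}$ as in \cite{AKM04}. We show in addition that the singular part allowed in \cite{LNY25} always vanishes (Proposition \ref{nosingular}). This answers the question at the end of that paper, and agrees with the form of the minimizers found in \cite{HK21}.

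The main difficulty is uniqueness for $\alpha_*<\alpha\leq-\frac1n$. There, every solution with $\nu=0$ and compactly supported $\mu$ has infinite total mass, so the usual comparison of energies is meaningless. Our remedy is Lemma \ref{inner}. It averages the truncations of the epigraph of $\varphi$, in the sense of Minkowski addition, and produces compactly supported approximations of $f$ whose surface area measures are \textit{larger} than those of $f$. It follows that the support functions of two solutions differ by an integrable function, and then an optimal transport inequality applies. Existence is deduced from uniqueness and an a priori estimate by Alexandrov's topological method \cite{Ale05}.

The range in Theorem \ref{main} cannot be enlarged. If $\alpha\leq\alpha_*$, then no pair $(\mu,0)$ in which $\mu$ is finite and has finite $n$-th moment is solvable (Proposition \ref{obstruction}). At the endpoint there is nevertheless a complete criterion. It involves the maximal correlation functional $\TT$ of \cite{San16} and the inequality
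\begin{equation}\label{sobolev}
n\int_{\Rn}\sigma^{\frac{n-1}{n}}\,dx\leq\TT(\sigma,\mu)+\int_{\sphere}h_{\Supp(\sigma)}\,d\nu.
\end{equation}
We say that $(\mu,\nu)$ satisfies \eqref{sobolev} if it holds for all compactly supported $\sigma\geq0$ with $\int\sigma\,dx=\mu(\Rn)$.

\vskip 2mm\noindent{\bf Theorem \ref{critical}.} {\em Let $n\geq2$, $\alpha=\alpha_*$, and let $(\mu,\nu)$ be admissible. Problem \ref{problem} has a solution if and only if $(\mu,\nu)$ satisfies \eqref{sobolev} and no pair $(\mu,\nu')$ with $0\leq\nu'\leq\nu$ and $\nu'\neq\nu$ does. In particular, $(\mu,0)$ is solvable if and only if it satisfies \eqref{sobolev}.}
\vskip 2mm

For $\alpha=\alpha_*$, the functions $s^{1-n}f(\cdot/s)$, $s>0$, all have the same surface area measures. We do not decide whether these dilations and the translations account for all solutions, and for $\alpha<\alpha_*$ we prove only the obstruction mentioned above.

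\section{Preliminaries and notations}
Standard facts on convex sets are taken from \cite{Sch14}, and those on epigraphs from \cite{RW98}.

\subsection{Convex sets, epigraphs and \texorpdfstring{$\alpha$}{alpha}-concave functions}
We write $|K|$ for volume in the appropriate dimension, $h_K$ for the support function, and $P_\theta$ for the orthogonal projection of $\Rn$ onto $\theta^\perp$. A point of $\R^{n+1}$ is written $X=(x,t)$, and $t$ is its \textit{height}. Let $e=(o,1)$ and $S^n_-=\{\xi=(\xi',\xi_{n+1})\in S^n:\xi_{n+1}\leq0\}$.

For a closed convex set $K\subset\R^{n+1}$ with interior points and a Borel set $\omega\subset S^n$, let $\tau(K,\omega)$ be the set of boundary points with an outer normal in $\omega$. The outer unit normal $N_K$ is unique $\HH^n$-almost everywhere. If $K$ is compact and $L$ is nonempty, compact and convex, then
\begin{equation}\label{superadditive}
\HH^n(\tau(K+L,\omega))\geq\HH^n(\tau(K,\omega)),
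\end{equation}
because mixed area measures are nonnegative \cite[Section 5.1]{Sch14}.

On the interval $I=\{t:1-\alpha t>0\}$ define
$$\Psi(t)=(1-\alpha t)^{\frac1\alpha},\qquad w(t)=-\Psi'(t)=\Psi(t)^{1-\alpha},$$
with $\Psi(t)=e^{-t}$ if $\alpha=0$. Set $\Psi(t)=w(t)=0$ for $t\geq\sup I$. The role of $\alpha_*$ comes from the equivalence
\begin{equation}\label{moment}
\int_0^\infty t^{n-1}w(t)\,dt<\infty\iff1+(n-1)\alpha>0\iff\alpha>\alpha_*.
\end{equation}
Let $\EA$ be the family of epigraphs $E$ of coercive, lower semi-continuous convex functions $\varphi_E$ such that $\inte E\neq\emptyset$ and $\min\varphi_E\in I$. For $E\in\EA$ put
$$f_E=\Psi(\varphi_E),\quad\rho_E=w(\varphi_E),\quad J(E)=\int_{\Rn}f_E\,dx=\int_Ew(t)\,dX,\quad m(E)=\int_{\Rn}\rho_E\,dx,$$
and let $E_r=\{x:\varphi_E(x)\leq r\}$ and $E[r]=\{(x,t)\in E:t\leq r\}$. The map $E\mapsto f_E$ sends $\EA$ onto $\CA(\Rn)$, and $f_E$ determines the part of $E$ of height less than $\sup I$.

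As in \cite{FR25,Uli24}, we encode a pair $(\mu,\nu)$ by the measure $\lambda$ on $S^n_-$ for which
\begin{equation}\label{pair}
\int_{S^n_-}\zeta\,d\lambda=\int_{\Rn}\zeta(y,-1)\,d\mu(y)+\int_{\sphere}\zeta(\theta,0)\,d\nu(\theta)
\end{equation}
for all positively $1$-homogeneous Borel functions $\zeta\geq0$. This correspondence is bijective and preserves order. Convergence of pairs means weak convergence of the measures $\lambda$. Admissibility means that $\lambda$ is finite, $\int\xi\,d\lambda$ is a negative multiple of $e$, and $\int|\langle\xi',\theta\rangle|\,d\lambda>0$ for all $\theta\in\sphere$. Splitting $\partial E$ into a graph and a vertical part, we see that $(\mu_\alpha(f_E,\cdot),\nu_\alpha(f_E,\cdot))$ is encoded by
$$S_E(\omega)=\int_{\tau(E,\omega)}w(t)\,d\HH^n.$$
Moreover, $h_E(y,-1)=\varphi_E^*(y)$ and $h_E(\theta,0)=h_{\dom\varphi_E}(\theta)$, and $h_E$ is finite $S_E$-almost everywhere.

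If $\zeta(x,y)$ is positively $1$-homogeneous in $y\in\Rn$, the coarea formula gives
\begin{equation}\label{coarea}
\int_{\partial E}\zeta(x,N_E')\,w(t)\,d\HH^n=\int_Iw(t)\int_{\partial E_t}\zeta(x,N_{E_t})\,d\HH^{n-1}\,dt,
\end{equation}
provided that the integrand is nonnegative or integrable. In particular,
\begin{equation}\label{projection}
\int|\langle\xi',\theta\rangle|\,dS_E=2\int_Iw(t)|P_\theta E_t|\,dt,\qquad\int\xi\,dS_E=-m(E)e,
\end{equation}
the second identity holding when $S_E$ is finite. Combining \eqref{coarea} with the divergence theorem on each $E_t$, we get, for $f=f_E$,
\begin{equation}\label{divergence}
\int_{\Rn}f\dv V\,dx=\int_{K_f}\langle V,\nabla\varphi_E\rangle\rho_E\,dx+\int_{\partial K_f}\langle V,N_{K_f}\rangle f\,d\HH^{n-1}.
\end{equation}
This is valid if $S_E$ is finite and $V$ is a bounded smooth vector field with $\dv V\geq0$. It is also valid for $V(x)=x$ if $f(o)=\max f$, since all integrands are then nonnegative.

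Convergence $E^k\to E$ is understood in the Painlev\'e--Kuratowski sense. For members of $\EA$ it has the following consequences \cite[Chapters 4 and 7]{RW98}: $\varphi_{E^k}\to\varphi_E$ almost everywhere; $\min\varphi_{E^k}\to\min\varphi_E$; each compact subset of $\inte E$ lies in $E^k$ for large $k$; $\varphi_{E^k}(x)\geq a|x|+b$ for large $k$, with fixed $a>0$ and $b$; and $E^k[r]\to E[r]$ in the Hausdorff metric for $r>\min\varphi_E$. The last property and the weak continuity of support measures \cite[Theorem 4.2.1]{Sch14} yield
\begin{equation}\label{local}
\int_{\partial E^k}\chi(t)\zeta(N_{E^k})\,d\HH^n\to\int_{\partial E}\chi(t)\zeta(N_E)\,d\HH^n\quad\text{for }\chi\in C_c(\R),\ \zeta\in C(S^n).
\end{equation}

\begin{lemma}\label{continuity}
Let $\alpha>\alpha_*$. Then $S_E$ is finite for every $E\in\EA$. If $E^k\to E$ in $\EA$, then
\begin{equation}\label{tail}
\lim_{T\uparrow\sup I}\ \limsup_{k\to\infty}\int_{\partial E^k\cap\{t>T\}}w(t)\,d\HH^n=0,
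\end{equation}
$S_{E^k}\to S_E$ weakly, and $\rho_{E^k}\to\rho_E$ in $L^1(\Rn)$.
\end{lemma}
\begin{proof}
Fix $(z,t_0)\in\inte E$ and $t_1$ with $t_0<t_1<\sup I$. For large $k$ we have $(z,t_0)\in E^k$, and every $(x,t)\in E^k$ with $t\geq t_1$ satisfies $|x-z|\leq C(t-t_0)$. If $N$ is an outer normal at such a point, then $\langle(x-z,t-t_0),N\rangle\geq0$ gives $|N_{n+1}|\leq C|N'|$. By \eqref{coarea} with $\zeta=|y|$, the integral in \eqref{tail} is at most $C'\int_T^\infty(t-t_0)^{n-1}w(t)\,dt$ for $T\geq t_1$. In view of \eqref{moment}, this proves \eqref{tail}. The same bound for $E$ shows that $S_E$ is finite. Weak convergence now follows from \eqref{local}. Hence $m(E^k)\to m(E)$, and Scheff\'e's lemma gives the last claim.
\end{proof}

\subsection{Optimal transport}
Let $\mu$ be a finite measure with finite first moment, and let $\sigma\geq0$ be a compactly supported density of the same mass. Their maximal correlation $\TT(\sigma,\mu)$ is the supremum of $\int\langle x,y\rangle\,d\gamma$ over the measures $\gamma$ with marginals $\sigma\,dx$ and $\mu$. For every proper convex $\varphi$, Young's inequality gives
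\begin{equation}\label{young}
\TT(\sigma,\mu)\leq\int\varphi\,\sigma\,dx+\int\varphi^*\,d\mu.
\end{equation}

Let $\rho$ be another density of the same mass. By the Brenier--McCann theorem \cite{Bre91,Mc95}, there is a convex function $\psi$ with $(\nabla\psi)_\sharp(\rho\,dx)=\sigma\,dx$. We may take $\psi$ finite on $\Rn$, with all subgradients in the convex hull of $\Supp(\sigma)$. Its distributional Hessian $D^2\psi$ is a measure with values in the positive semi-definite matrices. We denote its trace by $\Delta\psi$ and the density of its absolutely continuous part by $\nabla^2\psi$. By \cite[Theorem 4.4]{Mc97}, $\rho=\sigma(\nabla\psi)\det\nabla^2\psi$ almost everywhere on $\{\rho>0\}$. Therefore
\begin{equation}\label{jacobian}
\int\sigma^{1-\beta}\,dx=\int\rho^{1-\beta}(\det\nabla^2\psi)^\beta\,dx\qquad\text{for }0<\beta<1.
\end{equation}
The next lemma is the integration by parts familiar from \cite{CK15,CNV04}, with a boundary term.

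\begin{lemma}\label{transport}
Let $E\in\EA$ be such that $S_E$ is finite, let $f=f_E$, and let $\sigma$ and $\psi$ be as above with $\rho=\rho_E$. Then
$$\int_{\inte K_f}f\,d(\Delta\psi)\leq\TT(\sigma,\mu_\alpha(f,\cdot))+\int_{\sphere}h_{\Supp(\sigma)}\,d\nu_\alpha(f,\cdot).$$
\end{lemma}
\begin{proof}
Let $\psi_\eps$ be a mollification of $\psi$. Its gradient takes values in the convex hull of $\Supp(\sigma)$, so \eqref{divergence} gives
$$\int f\Delta\psi_\eps\,dx\leq\int\langle\nabla\psi_\eps,\nabla\varphi_E\rangle\rho_E\,dx+\int h_{\Supp(\sigma)}\,d\nu_\alpha(f,\cdot).$$
As $\eps\to0$, the first term on the right tends to $\int\langle\nabla\psi,\nabla\varphi_E\rangle\rho_E\,dx$ by dominated convergence, and this is at most $\TT(\sigma,\mu_\alpha(f,\cdot))$. On the left, use that $\Delta\psi_\eps\to\Delta\psi$ vaguely and that $f\mathbf 1_{\inte K_f}$ is lower semi-continuous.
\end{proof}

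\section{The variational formula}
We first record the effect of translations. Let $\alpha>\alpha_*$ and $E\in\EA$. For $y\in\Rn\setminus\{o\}$ we have $|(E_t+y)\triangle E_t|\leq2|y|\,|P_{y/|y|}E_t|$. By \eqref{projection}, the function $f_E(\cdot-y)-f_E$ is integrable, and its integral is $0$ by the layer cake formula. Since $\Psi'=-w$, it follows that
\begin{equation}\label{translation}
\int_{\Rn}(f_{E+(y,c)}-f_E)\,dx=-\int_0^cm(E+re)\,dr\qquad\text{whenever }E+ce\in\EA.
\end{equation}
The proof below differentiates radial functions as in \cite{FYZ24,HLYZ16}, but does so for the epigraph instead of the support.

\begin{theorem}\label{variation}
Let $\alpha>\alpha_*$ and let $f\in\CA(\Rn)$ have base $\varphi$. Let $\psi$ be a proper, lower semi-continuous convex function which is bounded below, and let $f_s=\Psi((\varphi^*+s\psi^*)^*)$ for small $s>0$. Then
\begin{equation}\label{formula}
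\lim_{s\to0^+}\int_{\Rn}\frac{f_s-f}{s}\,dx=\int_{\Rn}\psi^*\,d\mu_\alpha(f,\cdot)+\int_{\sphere}h_{\dom\psi}\,d\nu_\alpha(f,\cdot)\in(-\infty,+\infty].
\end{equation}
\end{theorem}
\begin{proof}
Let $E$ and $F$ be the epigraphs of $\varphi$ and $\psi$. The right hand side of \eqref{formula} is $\int h_F\,dS_E$, and we may assume that it is finite. Indeed, the other case follows by restricting $\psi$ to large balls, which decreases $f_s$, and using monotone convergence.

A horizontal recession direction $(\theta,0)$ of $F$ would satisfy $\langle\xi',\theta\rangle\leq0$ for $S_E$-almost every $\xi$, contrary to \eqref{projection}. Thus $\psi$ is coercive, $E^s=E+sF$ belongs to $\EA$ for small $s$, and $f_s=f_{E^s}$.

Suppose first that $F$ contains the origin, so that $E^s\supset E$. Fix $Z=(z,t_0)\in\inte E$ with $t_0\in I$. For $X=(x,t)\in\partial E$, let $r_s(X)=\sup\{r:Z+r(X-Z)\in E^s\}$. Integration along the rays from $Z$ gives
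\begin{equation}\label{polar}
\int_{\Rn}(f_s-f)\,dx=\int_{\partial E\cap\{t\in I\}}\langle X-Z,N_E\rangle\int_1^{r_s(X)}r^nw(t_0+r(t-t_0))\,dr\,d\HH^n.
\end{equation}
If $E$ has a unique outer unit normal $N$ at $X$, then
\begin{equation}\label{radial}
0\leq\frac{r_s(X)-1}{s}\leq\frac{h_F(N)}{\langle X-Z,N\rangle}\qquad\text{and}\qquad\lim_{s\to0^+}\frac{r_s(X)-1}{s}=\frac{h_F(N)}{\langle X-Z,N\rangle}.
\end{equation}
The upper bound comes from $h_{E^s}=h_E+sh_F$. For the limit, take $Y\in F$ and a number $a$ with $a\langle X-Z,N\rangle<\langle Y,N\rangle$. Then $X+s(a(X-Z)-Y)\in E$ for small $s$, and so $r_s(X)\geq1+sa$.

We claim that, for small $s$, the inner integral in \eqref{polar} is at most $C(r_s(X)-1)w(t)$, with $C$ independent of $s$ and $X$. Fix $t_1\in I$ with $t_1>t_0$.

The function $1/r_s$ is the gauge of $E^s-Z$ evaluated at $X-Z$, so it is Lipschitz uniformly in $s$. By \eqref{radial} it tends to $1$ almost everywhere on $\partial E\cap\{t\in I\}$, hence uniformly on the compact set $\partial E\cap\{t\leq t_1\}$. This proves the claim for $t\leq t_1$.

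Now let $t\geq t_1$. If $\alpha\leq0$, the ratio $w(t_0+r(t-t_0))/w(t)$ is at most $(1+c(r-1))^{\frac1\alpha-1}$, or $e^{-c(r-1)}$ when $\alpha=0$, for some $c>0$. Both are $O(r^{-n})$ because $\alpha>\alpha_*$. If $\alpha>0$, the integrand vanishes for $r\geq(\frac1\alpha-t_0)/(t_1-t_0)$, and
$$\int_t^{t+d}w=\Psi(t)-\Psi(t+d)\leq\max\{1,\alpha\}\,d\,w(t)\qquad\text{for }d\geq0.$$
The claim follows in both cases. By \eqref{polar}, \eqref{radial} and dominated convergence, \eqref{formula} holds.

In general, write $F=F_0+(y,c)$, where $F_0$ contains the origin. The sets $E+sF_0$ decrease as $s\downarrow0$ to some $E'\in\EA$, and $f_{E'}=f$ almost everywhere by the case just treated. By \eqref{translation} and Lemma \ref{continuity}, the translation by $s(y,c)$ adds $-c\,m(E)$ to the left hand side of \eqref{formula}. By \eqref{projection}, it adds the same amount to the right hand side.
\end{proof}

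\section{The Minkowski problem for \texorpdfstring{$\alpha$}{alpha}-concave functions}
This section treats the following problem for $\alpha>\alpha_*$.

\begin{problem}\label{problem}
For which Borel measures $\mu$ on $\Rn$ and $\nu$ on $\sphere$ is there $f\in\CA(\Rn)$ with $\mu=\mu_\alpha(f,\cdot)$ and $\nu=\nu_\alpha(f,\cdot)$?
\end{problem}

\subsection{Properties of the surface area measures}
Lemma \ref{continuity} and \eqref{projection} give the necessary conditions at once.

\begin{proposition}\label{necessary}
If $\alpha>\alpha_*$ and $E\in\EA$, then $S_E$ is admissible.
\end{proposition}

The $\alpha$-concave measures of \cite{LNY25} may have a singular part on the set $\{\varphi=\frac1\alpha\}$. The next observation shows that this set is empty for the solutions constructed there.

\begin{proposition}\label{nosingular}
Let $\alpha_*\leq\alpha<0$. If $\varphi\geq\frac1\alpha$ is convex and $0<\int(1-\alpha\varphi)^{\frac1\alpha-1}\,dx<\infty$, then $\inf\varphi>\frac1\alpha$.
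\end{proposition}
\begin{proof}
The convex function $u=1-\alpha\varphi\geq0$ is bounded by some $C>0$ on some ball $B$. Suppose that $\inf u=0$. For $0<\delta<1$, choose $x$ with $u(x)\leq C\delta$. Then $u\leq2C\delta$ on $(1-\delta)x+\delta B$, so $|\{u\leq s\}|\geq cs^n$ for small $s$. Since $1-\frac1\alpha\geq n$, the layer cake formula gives $\int u^{\frac1\alpha-1}\,dx=\infty$, a contradiction.
\end{proof}

\subsection{Uniqueness via optimal transport}
Let $\alpha>\alpha_*$ and $\alpha\neq0$. \textit{In this subsection only, we move the origin of $\R^{n+1}$ to the point $(o,\frac1\alpha)$.} Then $w$ is homogeneous and $J(sE)=s^{n+\frac1\alpha}J(E)$. Theorem \ref{variation}, applied to $E+sE$, gives
\begin{equation}\label{euler}
\int h_E\,dS_E=\Big(n+\frac1\alpha\Big)J(E)\qquad\text{if }J(E)<\infty.
\end{equation}

In the next three lemmas $\alpha_*<\alpha<0$. Put $p=-\frac1\alpha$ and $q=p+1-n>0$. Each $E\in\EA$ is now the epigraph of the positive function $u_E=\varphi_E+p$, and
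$$\Psi(t)=(t/p)^{-p},\qquad w(t)=(t/p)^{-p-1},\qquad u_E\rho_E=pf_E,\qquad n+\tfrac1\alpha=1-q.$$
Let $\EA^b$ consist of those $E\in\EA$ for which $\dom u_E$ is bounded. For $F,G\in\EA^b$ define
$$\DD(G,F)=\int(h_F-h_G)\,dS_G-J(F)+J(G).$$
All terms here are finite. The first lemma is a quantitative form of McCann's displacement convexity \cite{Mc97}.

\begin{lemma}\label{deficit}
Let $F^k,G^k\in\EA^b$ converge to $F,G\in\EA$, respectively.

\noindent (i) If $m(G)\leq m(F)$, then $\liminf\DD(G^k,F^k)>-\infty$.

\noindent (ii) If $m(G)=m(F)$ and $\liminf\DD(G^k,F^k)\leq0$, then $f_F$ is a translate of $f_G$.
\end{lemma}
\begin{proof}
The function $c\mapsto m(F+ce)$ is continuous and decreases strictly to $0$ on $(-\min u_F,\infty)$. So $m(F+ce)=m(G)$ for a unique $c\geq0$, and $c=0$ in case (ii). By Lemma \ref{continuity}, for large $k$ there are $c_k\to c$ with $m(F^k+c_ke)=m(G^k)$. By \eqref{projection} and \eqref{translation},
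$$\DD(G^k,F^k+c_ke)-\DD(G^k,F^k)=\int_0^{c_k}\big(m(F^k+re)-m(G^k)\big)\,dr=O(|c_k|).$$
We may therefore assume that $m(F^k)=m(G^k)$.

Let $\nabla\psi_k$ be the Brenier map from $\rho_{G^k}$ to $\rho_{F^k}$. Write $g_k=f_{G^k}$ and $\Omega_k=\inte K_{g_k}$. Lemma \ref{transport} and \eqref{young}, applied with $u_{F^k}$, give
$$\int_{\Omega_k}g_k\,d(\Delta\psi_k)\leq pJ(F^k)+\int h_{F^k}\,dS_{G^k}.$$
By \eqref{jacobian}, $J(F^k)=\int g_k(\det\nabla^2\psi_k)^{\frac1{n+q}}\,dx$. Together with \eqref{euler}, this yields
\begin{equation}\label{lower}
\DD(G^k,F^k)\geq\int_{\Omega_k}g_k\,\Theta(\nabla^2\psi_k)\,dx+\int_{\Omega_k}g_k\,d(\Delta\psi_k)^{\rm sing},
\end{equation}
where $\Theta(M)=\tr M+q-(n+q)(\det M)^{\frac1{n+q}}$. By the weighted arithmetic-geometric mean inequality, $\Theta\geq0$ on positive semi-definite matrices. This proves (i).

In case (ii), pass to a subsequence along which $\DD(G^k,F^k)\to0$. Since $q>0$, the function $\Theta$ vanishes only at the identity matrix $\mathrm{Id}$ and grows linearly at infinity. Hence $|M-\mathrm{Id}|\leq\eps+C_\eps\Theta(M)$ for every $\eps>0$. On a compact subset of $\Omega=\inte\dom u_G$, the functions $g_k$ are eventually bounded below by a positive constant. So \eqref{lower} shows that $D^2\psi_k-\mathrm{Id}\,dx\to0$ in total variation, locally in $\Omega$.

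By the Poincar\'e inequality for functions of bounded variation, there are $v_k\in\Rn$ such that $\nabla\psi_k(x)-v_k\to x$ in $L^1_{\rm loc}(\Omega)$. Using Lemma \ref{continuity}, we obtain for $\zeta\in C_c(\Rn)$ that
$$\int\zeta(x-v_k)\rho_{F^k}\,dx=\int\zeta(\nabla\psi_k-v_k)\rho_{G^k}\,dx\to\int\zeta\rho_G\,dx.$$
As $\rho_{F^k}\to\rho_F$ in $L^1$, the sequence $v_k$ is bounded, and $\rho_F(\cdot+v)=\rho_G$ for any of its limit points $v$.
\end{proof}

The following construction is what allows us to handle infinite total mass.

\begin{lemma}\label{inner}
For every $A\in\EA$ there are sets $A^\eps\in\EA^b$, $\eps>0$, such that $S_{A^\eps}\geq S_A$ and $A^\eps\to A$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Let $\gamma=\frac q{n+1}$ and $H(r)=(r^{-\gamma}+\eps)^{-1/\gamma}$ for $r>0$. Then $H$ is bounded, and $H'(r)=(H(r)/r)^{1+\gamma}$ decreases from $1$ to $0$. Since $(n+1)(1+\gamma)=p+2$,
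\begin{equation}\label{ode}
H'(r)^{n+1}H(r)^{-p-2}=r^{-p-2}.
\end{equation}
The probability measure $d\pi=-H''(s)\,ds$ on $(0,\infty)$ satisfies
$$\pi((r,\infty))=H'(r),\qquad\int\min\{r,s\}\,d\pi(s)=H(r).$$
In particular, $\pi$ has finite first moment.

Let $t_0=\min u_A$. For $s\geq t_0$, the set $A[s]$ lies in the ball of radius $Cs$ about the origin. We may therefore define compact convex sets, by integrating support functions, as follows:
$$L=\int_{t_0}^\infty A[s]\,d\pi(s),\qquad L^r=H'(r)A[r]+\int_{t_0}^rA[s]\,d\pi(s)\quad(r>t_0).$$
Put $A^\eps=L+[0,\infty)e$. We have
$$H'(r)A[r]+(H'(t_0)-H'(r))A[t_0]\subset L^r\subset A^\eps\subset H'(t_0)A.$$
Thus $A^\eps\in\EA^b$. As $H'\to1$ pointwise when $\eps\to0$, also $A^\eps\to A$.

Let $\omega\subset S^n_-$ be a Borel set, and let $\omega_r=\{\xi\in\omega:h_{A[r]}(\xi)=h_A(\xi)\}$. On $\omega_r$ we have $h_{A[s]}=h_{A[r]}$ for all $s\geq r$, and hence $h_{L^r}=h_L=h_{A^\eps}$. All points of $L^r$ have height at most $H(r)$. Consequently $\tau(L^r,\omega_r)\subset\tau(A^\eps,\omega)\cap\{t\leq H(r)\}$. Also $\tau(A,\omega)\cap\{t\leq r\}\subset\tau(A[r],\omega_r)$. Since $H'(r)A[r]$ is a summand of $L^r$, \eqref{superadditive} gives
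$$\HH^n\big(\tau(A^\eps,\omega)\cap\{t\leq H(r)\}\big)\geq H'(r)^n\,\HH^n\big(\tau(A,\omega)\cap\{t\leq r\}\big).$$
Write $w(t)=c_p\int_t^\infty s^{-p-2}\,ds$. By Fubini's theorem, the substitution $s=H(r)$ and \eqref{ode},
\begin{align*}
S_{A^\eps}(\omega)&=c_p\int_0^\infty s^{-p-2}\,\HH^n\big(\tau(A^\eps,\omega)\cap\{t\leq s\}\big)\,ds\\
&\geq c_p\int_{t_0}^\infty r^{-p-2}\,\HH^n\big(\tau(A,\omega)\cap\{t\leq r\}\big)\,dr=S_A(\omega).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{integrable}
If $A,B\in\EA$ and $S_A=S_B=\lambda$, then $h_A-h_B\in L^1(\lambda)$.
\end{lemma}
\begin{proof}
After a horizontal translation, $A\cap B$ has an interior point $Z$. For small $\eps$, let $F=A^\eps$ and $G=A^\eps\cap B$. These sets contain $Z$, lie in $\EA^b$, and converge to $A$ and $A\cap B$. Below, $\eps$ runs through a sequence tending to $0$, and the constants $C_1,C_2$ do not depend on it.

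We first show that $S_G\leq S_F$. Suppose that $G$ has a unique outer unit normal $\xi$ at $X\in\partial G$. If $X\in\partial F$, then $\xi$ is normal to $F$ at $X$ and $h_F(\xi)\leq h_B(\xi)$. Otherwise $X\in\partial B\cap\inte F$, so $\xi$ is normal to $B$ at $X$ and $h_B(\xi)<h_F(\xi)$. As $S_B=S_A\leq S_F$, we get
$$S_G\leq\mathbf 1_{\{h_F\leq h_B\}}S_F+\mathbf 1_{\{h_B<h_F\}}S_B\leq S_F.$$

Put $d=J(F)-J(G)\geq0$ and $Q=\int(h_F-h_G)\,dS_F\geq0$. We have $h_G\geq-|Z|$, and the masses of the measures $S_F$ are bounded by Lemma \ref{continuity}. So \eqref{euler} gives
$$(1-q)d=Q+\int h_G\,d(S_F-S_G)\geq Q-C_1.$$
On the other hand, $m(A\cap B)\leq m(A)$, and Lemma \ref{deficit}(i) gives
$$d=\int(h_F-h_G)\,dS_G-\DD(G,F)\leq Q+C_2.$$
Therefore $qd\leq C_1+C_2$. Thus $d$ is bounded, and so is $Q$.

Finally, $h_G\leq\min\{h_F,h_B\}$ and $S_F\geq\lambda$ imply $Q\geq\int(h_{A^\eps}-h_B)_+\,d\lambda$. Since $\liminf h_{A^\eps}\geq h_A$, Fatou's lemma shows that $(h_A-h_B)_+\in L^1(\lambda)$. Exchanging $A$ and $B$ finishes the proof.
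\end{proof}

\begin{proposition}\label{uniqueness}
Let $\alpha>\alpha_*$. Two functions in $\CA(\Rn)$ with the same Euclidean and spherical surface area measures are translates of each other.
\end{proposition}
\begin{proof}
For $\alpha=0$ this is known \cite{Rot23}; see \cite[Theorem 1.5]{FR25}. Let $\alpha\neq0$, let $A$ and $B$ be the epigraphs of the two bases, and let $\lambda=S_A=S_B$.

Suppose that $\alpha<0$. Let $A^k$ and $B^k$ be the intersections of $A$ and $B$ with the cylinder $\{|x|\leq k\}$. Consider a point of $\partial B^k$ with a unique outer unit normal $N$. If $|x|=k$, then $h_{B^k}(N)=k\geq h_{A^k}(N)$. If $|x|<k$, then $h_{B^k}(N)=h_B(N)$ and $h_{A^k}(N)\leq h_A(N)$. By Lemma \ref{integrable} and dominated convergence,
$$\int(h_{A^k}-h_{B^k})\,dS_{B^k}\leq\int_{\partial B\cap\{|x|<k\}}(h_A-h_B)(N_B)\,w(t)\,d\HH^n\to\int(h_A-h_B)\,d\lambda.$$
Adding the same inequality with $A$ and $B$ exchanged, we get
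$$\limsup_{k\to\infty}\big(\DD(B^k,A^k)+\DD(A^k,B^k)\big)\leq0.$$
Since $m(A)=m(B)$, Lemma \ref{deficit}(ii) applies to one of the two terms.

For $\alpha>0$, Minkowski's classical argument works. Let $\kappa=n+\frac1\alpha>1$. By the Borell--Brascamp--Lieb inequality \cite{B75,BL76}, the function $\phi(s)=J((1-s)A+sB)^{1/\kappa}$ is concave on $[0,1]$. By Dubuc's description of the equality cases \cite{Dub77}, it is constant only if $f_B$ is a translate of $f_A$. Now \eqref{euler} gives $\int h_B\,dS_A=\kappa J(B)$, so homogeneity and Theorem \ref{variation} yield
$$\phi'(0)=J(A)^{\frac1\kappa-1}\big(J(B)-J(A)\big).$$
The inequality $\phi'(0)\geq\phi(1)-\phi(0)$ becomes $J(B)/J(A)\geq(J(B)/J(A))^{1/\kappa}$, that is, $J(B)\geq J(A)$. By symmetry $J(A)=J(B)$. Hence $\phi'(0)=0$ and $\phi(0)=\phi(1)$, so $\phi$ is constant.
\end{proof}

\subsection{A solution to the Minkowski problem}
We return to the original coordinates and begin with an a priori estimate.

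\begin{lemma}\label{compactness}
Let $\alpha>\alpha_*$ and $E^k\in\EA$. Suppose that $S_{E^k}$ converges weakly to an admissible measure $\lambda$. Then, after horizontal translations, a subsequence of $E^k$ converges to some $E\in\EA$ with $S_E=\lambda$.
\end{lemma}
\begin{proof}
We write $a\approx b$ if $a/b$ lies between positive constants which are independent of $\theta\in\sphere$ and of large $k$. Translate $f=f_{E^k}$ so that $M=\max f=f(o)$. Let $K(t)$ be the sublevel sets of the base of $f/M$; this base has minimum $0$ at $o$. Fix a positive $t_*\in I$ and put $K=K(t_*)$.

By convexity, $K(t)$ increases and $K(t)/t$ decreases in $t>0$. Hence
$$\min\{1,t/t_*\}K\subset K(t)\subset\max\{1,t/t_*\}K.$$
For the same reason $v(t)=|K(t)|$ is locally Lipschitz, and $0\leq v'(t)\leq nv(t)/t\leq Ct^{n-1}|K|$ for $t\geq t_*$. By \eqref{moment} and \eqref{projection},
\begin{align*}
1&\approx m(E^k)=\int_Kf^{1-\alpha}\,dx+M^{1-\alpha}\int_{t_*}^\infty w(t)v'(t)\,dt\approx M^{1-\alpha}|K|,\\
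1&\approx\int|\langle\xi',\theta\rangle|\,dS_{E^k}=2M\int_0^\infty w(t)|P_\theta K(t)|\,dt\approx M|P_\theta K|.
\end{align*}
The length $\ell(\theta)$ of a longest chord of $K$ parallel to $\theta$ satisfies $|K|\leq\ell(\theta)|P_\theta K|\leq n|K|$. Thus $\ell(\theta)\approx M^\alpha$. Since $\ell$ is the radial function of $K-K$, the Rogers--Shephard inequality gives $|K|\approx|K-K|\approx M^{n\alpha}$. It follows that $M^{1+(n-1)\alpha}\approx1$, and so $M\approx1$.

Consequently, $\min\varphi_{E^k}$ stays in a compact subset of $I$, the sets $K$ are uniformly bounded, and their inradii are bounded below. Moreover, $K=\{\varphi_{E^k}\leq\min\varphi_{E^k}+t_*M^\alpha\}$, so the functions $\varphi_{E^k}$ are uniformly coercive. By the selection theorem for closed sets \cite[Theorem 4.18]{RW98}, a subsequence of $E^k$ converges, and these bounds place the limit in $\EA$. Lemma \ref{continuity} gives $S_E=\lambda$.
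\end{proof}

Next we treat discrete data by the method of Alexandrov's mapping lemma \cite{Ale05}.

\begin{proposition}\label{discrete}
Let $\alpha>\alpha_*$. Every finitely supported admissible measure $\lambda$ equals $S_E$ for some $E\in\EA$.
\end{proposition}
\begin{proof}
Let $\xi_1,\dots,\xi_l$ be the atoms of $\lambda$. Put
$$W=\Big\{a\in\R^l:\sum a_i\xi_i'=o\Big\},\qquad W_+=W\cap(0,\infty)^l.$$
Each $b\in W_+$ defines an admissible measure $\sum b_i\delta_{\xi_i}$, and $\lambda$ is one of them.

For $a\in\R^l$, let $P(a)=\{X:\langle X,\xi_i\rangle\leq a_i\text{ for all }i\}$. As $\lambda$ is admissible, the height is bounded below on $P(a)$ and the horizontal sections are bounded. So, on the open set of those $a$ with $\inte P(a)\neq\emptyset$, the polyhedron $P(a)$ is the epigraph of a coercive function, and it depends continuously on $a$. Horizontal translations of $P(a)$ correspond to adding vectors of $W^\perp$ to $a$. Define
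$$U=\{a\in W:P(a)\in\EA,\ S_{P(a)}(\{\xi_i\})>0\text{ for all }i\},\qquad\Phi(a)=\big(S_{P(a)}(\{\xi_i\})\big)_{i=1}^l.$$
The set $U$ is nonempty, because it contains the projection onto $W$ of $(\delta,\dots,\delta)$ for small $\delta>0$. By Lemma \ref{continuity} and Proposition \ref{necessary}, $U$ is open in $W$ and $\Phi:U\to W_+$ is continuous.

For $a\in U$, every facet of $P(a)$ has points of height in $I$, so $f_{P(a)}$ determines $a$. By Proposition \ref{uniqueness}, $\Phi$ is injective. By invariance of domain, $\Phi(U)$ is open in $W_+$.

It is also closed in $W_+$. Suppose that $\Phi(a^k)\to b\in W_+$. By Lemma \ref{compactness}, along a subsequence, there are $\tilde a^k\in a^k+W^\perp$ with $P(\tilde a^k)\to E\in\EA$ and $S_E=\sum b_i\delta_{\xi_i}$. By \eqref{tail} and $b_i>0$, all facets of $P(\tilde a^k)$ meet a fixed bounded set. So we may assume that $\tilde a^k\to\tilde a$. Then $P(\tilde a)\supset E$ has interior points, whence $P(\tilde a)=E$ by continuity. Thus $b\in\Phi(U)$. Since $W_+$ is connected, $\Phi(U)=W_+$.
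\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\alpha>\alpha_*$. Problem \ref{problem} has a solution if and only if $(\mu,\nu)$ is admissible. The solution is unique up to translation. If admissible pairs $(\mu_k,\nu_k)$ converge to an admissible pair $(\mu,\nu)$, then suitable translates of their solutions converge in $L^1_{\rm loc}(\Rn)$ to a solution for $(\mu,\nu)$.
\end{theorem}
\begin{proof}
Necessity and uniqueness are Propositions \ref{necessary} and \ref{uniqueness}. Let $\lambda$ be admissible. Partition $S^n_-$ into finitely many Borel sets $\omega_j$ of small diameter, discard the $\lambda$-null ones, and form
\begin{equation}\label{approximation}
\sum_j|v_j|\,\delta_{v_j/|v_j|},\qquad v_j=\int_{\omega_j}\xi\,d\lambda.
\end{equation}
These measures give the same value to the integral of $\xi$ as $\lambda$ does, and they converge to $\lambda$ as the diameters tend to $0$. So they are eventually admissible. Proposition \ref{discrete} and Lemma \ref{compactness} produce $E\in\EA$ with $S_E=\lambda$.

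For the last assertion, Lemma \ref{compactness} and uniqueness show that every subsequence of the solutions has a further subsequence whose translates converge to $f_E$ boundedly and almost everywhere. This suffices, because $L^1_{\rm loc}(\Rn)$ is metrizable.
\end{proof}

\section{The Minkowski problem at the critical exponent}
In this section $n\geq2$. We first show that Theorem \ref{main} fails for every $\alpha\leq\alpha_*$. Note that $1<1-\frac1\alpha\leq n$ in this range.

\begin{proposition}\label{obstruction}
Let $\alpha\leq\alpha_*$ and $f\in\CA(\Rn)$. If $\nu_\alpha(f,\cdot)=0$, then $\int|y|^{1-\frac1\alpha}\,d\mu_\alpha(f,y)=\infty$.
\end{proposition}
\begin{proof}
Let $u=1-\alpha\varphi$ and $\beta=1-\frac1\alpha$. The integral is a positive multiple of $\int_{K_f}|\nabla\log u|^\beta\,dx$.

If $K_f=\Rn$, then $|x||\nabla u(x)|\geq u(x)-u(o)\geq u(x)/2$ for large $|x|$, and the integral diverges because $\beta\leq n$. Otherwise $\partial K_f\neq\emptyset$, and $u=+\infty$ at $\HH^{n-1}$-almost every point of it. By lower semi-continuity, $\log u$ blows up along almost every ray from a fixed interior point that meets $\partial K_f$. Hence $|\nabla\log u|$ fails to be integrable on some bounded set, and so does its $\beta$-th power.
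\end{proof}

The next lemma shows that, as $\alpha\downarrow\alpha_*$, only the spherical measure can lose mass.

\begin{lemma}\label{limit}
Let $\alpha_k\in(\alpha_*,0)$ tend to $\alpha_*$, and let $f_k\in\mathcal C_{\alpha_k}(\Rn)$ satisfy $\max f_k=1$. If $(\mu_{\alpha_k}(f_k,\cdot),\nu_{\alpha_k}(f_k,\cdot))$ converges to an admissible pair $(\mu,\nu)$, then there is $f\in\mathcal C_{\alpha_*}(\Rn)$ with $\mu_{\alpha_*}(f,\cdot)=\mu$ and $\nu_{\alpha_*}(f,\cdot)\leq\nu$.
\end{lemma}
\begin{proof}
We may assume that the base of $f_k$ attains its minimum $0$ at $o$. Let $E^k$ be its epigraph, and let $w_k$ and $w$ be the weights for $\alpha_k$ and $\alpha_*$. Denote by $v_k(t)$, $s_k(t)$ and $r_k(t)$ the volume, surface area and inradius of $E^k_t$. Then $v_k\leq r_ks_k$, the ratio $r_k(t)/t$ is nonincreasing, and $|w_k'(t)|\leq Cw_k(t)/(1+t)$ for $t\geq0$. By \eqref{coarea}, $\int_0^\infty w_ks_k\,dt\leq C$. It follows that $s_k(1)\leq C$ and, for $T>0$,
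\begin{equation}\label{mass}
m(E^k)=\int_0^\infty|w_k'|v_k\,dt\leq Cr_k(1),\qquad\int_T^\infty|w_k'|v_k\,dt\leq C\frac{r_k(T)}T.
\end{equation}
As $m(E^k)\to\mu(\Rn)>0$, the inradii $r_k(1)$ are bounded below. Since $n\geq2$ and $s_k(1)\leq C$, the sets $E^k_1$ are uniformly bounded. So a subsequence of $E^k$ converges to some $E\in\mathcal E_{\alpha_*}$. Let $f=f_E$.

Because $w_k\to w$ locally uniformly, \eqref{local} gives $\mu_{\alpha_*}(f,\cdot)\leq\mu$ and $\nu_{\alpha_*}(f,\cdot)\leq\nu$. In particular, $S_E$ is finite, and the inradius $r(t)$ of $E_t$ satisfies $\int_1^\infty t^{-n}r(t)^{n-1}\,dt<\infty$ by \eqref{coarea}. Therefore $r(t)/t$ decreases to $0$. As $r_k(T)\to r(T)$, the second bound in \eqref{mass} allows us to pass to the limit in the integral for $m(E^k)$. We obtain $m(E)=\mu(\Rn)$, and hence $\mu_{\alpha_*}(f,\cdot)=\mu$.
\end{proof}

\begin{theorem}\label{critical}
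Let $n\geq2$, $\alpha=\alpha_*$, and let $(\mu,\nu)$ be admissible. Problem \ref{problem} has a solution if and only if $(\mu,\nu)$ satisfies \eqref{sobolev} and no pair $(\mu,\nu')$ with $0\leq\nu'\leq\nu$ and $\nu'\neq\nu$ does. In particular, $(\mu,0)$ is solvable if and only if it satisfies \eqref{sobolev}.
\end{theorem}
\begin{proof}
We shall use the following identity for various $\alpha<0$. Let $f\in\CA(\Rn)$ have base $\varphi$, let $\rho=f^{1-\alpha}$, and suppose that $f(o)=\max f$ and that $f$ and $\rho$ are integrable. Then $\varphi\rho=(\rho-f)/\alpha$ is integrable, and \eqref{divergence} with $V(x)=x$ reads
\begin{equation}\label{identity}
nJ(f)=\int\varphi\rho\,dx+\int\varphi^*\,d\mu_\alpha(f,\cdot)+\int h_{K_f}\,d\nu_\alpha(f,\cdot).
\end{equation}

\textit{Necessity.} Let $f\in\mathcal C_{\alpha_*}(\Rn)$ be a solution, with $f(o)=\max f$. Then $f=\rho^{\frac{n-1}n}$. If $\nabla\psi$ is the Brenier map from $\rho$ to $\sigma$, then \eqref{jacobian} gives
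$$n\int\sigma^{\frac{n-1}n}\,dx=n\int f(\det\nabla^2\psi)^{\frac1n}\,dx\leq\int_{\inte K_f}f\,d(\Delta\psi).$$
So \eqref{sobolev} follows from Lemma \ref{transport}, as in the transport proof of the Sobolev inequality \cite{CNV04}. This step only uses that $S_E$ is finite, where $E$ is the epigraph of the base of $f$.

Suppose that $(\mu,\nu')$ also satisfies \eqref{sobolev}, where $\nu''=\nu-\nu'$ is nonnegative and nonzero. Translating $\sigma$ shows that $\int y\,d\mu+\int\theta\,d\nu'=o$, so $\nu''$ has barycenter $o$. The set $\{\theta\in\sphere:h_{K_f}(\theta)<\infty\}$ carries $\nu''$, and so its convex hull contains $o$. By sublinearity of $h_{K_f}$, it contains two opposite vectors $\pm\theta$. Thus $K_f$ lies in a slab, $|E_t|\leq C|P_\theta E_t|$, and $J(f)<\infty$ by \eqref{projection}.

Apply \eqref{sobolev} for $(\mu,\nu')$ to $\sigma=c_R\rho\mathbf 1_{\{|x|\leq R\}}$, where $c_R\to1$ normalizes the mass. Using \eqref{young}, letting $R\to\infty$ and comparing with \eqref{identity}, we obtain
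$$nJ(f)\leq\int\varphi\rho\,dx+\int\varphi^*\,d\mu+\int h_{K_f}\,d\nu'=nJ(f)-\int h_{K_f}\,d\nu''.$$
The last integral is positive, since $\nu''\neq0$ has barycenter $o$ and $K_f$ contains a ball. This is a contradiction.

\textit{Sufficiency.} Let $\lambda$ encode a pair $(\mu,\nu)$ with the two stated properties. For $\alpha\in(\alpha_*,0)$ and an admissible measure $\eta$, let $M(\alpha,\eta)$ be the maximum of the solution given by Theorem \ref{main}. By Lemma \ref{compactness} and uniqueness, $M(\alpha,\cdot)$ is continuous.

Let $\lambda_k^+$ encode the admissible pair $(\mu,\nu+\frac1k\HH^{n-1}|_{\sphere})$. We claim that $M(\alpha,\lambda^+_k)>1$ for every $\alpha\in(\alpha_*,0)$. For the corresponding solution $f$, the function $h_{K_f}$ is finite almost everywhere on $\sphere$, so $K_f$ is bounded. We may therefore take $\sigma=\rho=f^{1-\alpha}$ in \eqref{sobolev}. By \eqref{young} and \eqref{identity},
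$$n\int\rho^{\frac{n-1}n}\,dx\leq nJ(f)-\frac1k\int_{\sphere}h_{K_f}\,d\HH^{n-1}<n\int\rho^{\frac1{1-\alpha}}\,dx.$$
As $\frac1{1-\alpha}>\frac{n-1}n$, this forces $\max\rho>1$, which proves the claim.

Next, replace each $v_j$ in \eqref{approximation} by $v_j-\delta e$ with small $\delta>0$. This gives admissible measures $\lambda^-_k\to\lambda$ which encode pairs $(\mu_k,0)$, with $\mu_k$ supported in some ball $\{|y|\leq R_k\}$. The base of a solution for $\lambda_k^-$ is $R_k$-Lipschitz on its domain. Since the spherical measure vanishes, this domain is $\Rn$. If $M(\alpha,\lambda_k^-)\geq1$, the minimum of the base is at most $0$, and so
$$\mu_k(\Rn)\geq\int_{\Rn}(1-\alpha R_k|x|)^{\frac1\alpha-1}\,dx.$$
The right hand side tends to $+\infty$ as $\alpha\downarrow\alpha_*$. Hence we can choose $\alpha_k\to\alpha_*$ in $(\alpha_*,0)$ with $M(\alpha_k,\lambda_k^-)<1$.

The segment from $\lambda_k^-$ to $\lambda_k^+$ consists of admissible measures, so it contains a measure $\lambda_k$ with $M(\alpha_k,\lambda_k)=1$. Clearly $\lambda_k\to\lambda$. Lemma \ref{limit} provides $f\in\mathcal C_{\alpha_*}(\Rn)$ with $\mu_{\alpha_*}(f,\cdot)=\mu$ and $\nu'=\nu_{\alpha_*}(f,\cdot)\leq\nu$. By the first step of the necessity proof, $(\mu,\nu')$ satisfies \eqref{sobolev}. The assumption on $\nu$ now gives $\nu'=\nu$.
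\end{proof}

\end{document}
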